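\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Repq}{\mathsf{Rep}_q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Invariant ideals and Azumaya loci for quantum character varieties}
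\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Ganev, Jordan and Safronov on the Azumaya loci of quantum character varieties at roots of unity, for all the groups and roots of unity which they allow. The proof uses no Poisson geometry and never varies the quantum parameter. Its main step, read off from the defining relations, is that no fiber of the moduli algebra has a nonzero proper ideal invariant under the small quantum group. We also compute the center for closed surfaces of genus at least two. The center for the closed torus is not determined.
\end{abstract}

\tableofcontents

\section{Introduction}

At a root of unity, a quantum character variety is a coherent sheaf of algebras on a classical one. Ganev, Jordan and Safronov \cite{GJS} showed that its fibers over an explicit open set are matrix algebras. They compute one fiber and carry the answer along a symplectic leaf. Here we treat every fiber directly, in the way one proves that the Weyl algebra is simple: an ideal is stable under conjugation, conjugation by one coordinate translates another, and a nonzero ideal stable under all translations contains $1$.

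We begin with the objects and the statement, and then compare the method with earlier work.

\subsection{Quantum character varieties}

Let $G$ be a connected reductive complex group and $q$ a primitive $\ell$-th root of unity. We keep the hypotheses of \cite{GJS}.

\begin{assumption}\label{ass}
The integer $\ell>1$ is odd. The group $G$ is a product of groups $\GL_n$ and of simple groups with Cartan determinant prime to $\ell$. If a factor has type $\mathrm G_2$, then $3\nmid\ell$.
\end{assumption}

Let $\Sigma$ be a closed oriented surface of genus $g$, and $\Sigma^\circ$ the complement of an open disk. The framed character variety of $\Sigma^\circ$ is $G^{2g}$, and boundary holonomy is the moment map
\[\mu\colon G^{2g}\to G,\qquad \mu(x_1,y_1,\dots,x_g,y_g)=\prod_i x_iy_i^{-1}x_i^{-1}y_i .\]
Let $\cY=\mu^{-1}(e)$ be the scheme-theoretic fiber and $Ch_G(\Sigma)=\Spec\cO(\cY)^G$. A point of $\cY$ is \emph{good} if its orbit is closed and its stabilizer is the center $Z(G)$. The images of such points form the \emph{good locus} of $Ch_G(\Sigma)$. We write $G^\circ=B_+B_-$ for the big cell.

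The moduli algebra $A=A_{\Sigma^\circ}$ of \cite{AGS,BBJ1} quantizes $G^{2g}$. It has an action of Lusztig's quantum group $U$, and a quantum moment map $\mu_q\colon L\to A$ from the reflection equation algebra $L$. By \cite[Theorem 5.4]{BBJ2}, the quantized character variety of $\Sigma$ is the Hamiltonian reduction at the counit $\epsilon$ of $L$:
\[\cA=\cN^U,\qquad \cN=A/A\mu_q(\ker\epsilon),\qquad [a][b]=[ab].\]

\subsection{Main result}

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{GJS}}]\label{main}
Under Assumption \ref{ass}:
\begin{enumerate}
\item The center of $A$ is $\cO(G^{2g})$, and $A$ is a finite module over it.
\item The Azumaya locus of $A$ is exactly $\mu^{-1}(G^\circ)$.
\item The algebra $\cA$ is obtained from $A$ by Frobenius quantum Hamiltonian reduction, that is, by reducing first by the small quantum group and then by $G$. It is a module-finite $\cO(Ch_G(\Sigma))$-algebra, hence finite over its center. If $g\neq1$, its center is $\cO(Ch_G(\Sigma))$.
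\item The algebra $\cA$ is Azumaya, of positive rank, over the whole good locus.
\end{enumerate}
\end{theorem}

\begin{rmk}
One clause of the statement in \cite{GJS} is not recovered: the identification of the center of $\cA$ when $g=1$. The proof given there does not reach this clause either. It controls the center only over the good locus, which is empty in genus one unless $G$ is a torus. For $g\geq2$ we supply the passage from the good locus to the whole variety, and we check that the reduced fibers are nonzero. Neither point is addressed in \cite{GJS}. The separate theorems of that paper on skein algebras and quiver varieties are not considered here.
\end{rmk}

\subsection{Methods and earlier work}

The proof in \cite{GJS} deforms $q$ to obtain a Poisson order, identifies its bracket with that of Fock and Rosly, and finds the open leaf by quasi-Poisson geometry. It then computes the fiber at the trivial local system and applies the theorem of Brown and Gordon \cite{BGn}. For closed surfaces it uses good filtrations to descend the Poisson order, and applies \cite{BGn} again. None of these steps occurs below.

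More recently, Baseilhac, Faitg and Roche \cite{BFR2} reproved (1) for simply connected $G$, and extended it to punctured surfaces, using the Alekseev morphism and PI theory. They describe the Azumaya locus through a discriminant, and refer to \cite{GJS} for (2). Kinnear \cite{Ki} proves a categorical invertibility theorem over the character stack. The preprint \cite{Div} studies the reduction for closed surfaces with a view to skein algebras. We have seen only excerpts of it, and Section \ref{sec:red} may overlap with it.

\paragraph{Invariant ideals}
As a vector space $A$ is $L^{\ot2g}$, so it carries $4g$ translation actions of the small quantum group $u$. Conjugating successively by the four letters of a commutator isolates the four translations belonging to one handle. It follows that a fiber has no nonzero proper $u$-invariant ideal. Over the big cell every ideal is $u$-invariant, so the fiber is simple. Our triangular elimination of $R$-matrices is modeled on Alekseev's isomorphism \cite{Al}, and the final step on the familiar simplicity of the Heisenberg double. Outside the big cell we use a nilpotent normal element, an idea taken from \cite{GJS}.

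\paragraph{Projectivity over the small quantum group}
Following \cite{BFG,VV,GJS}, we view reduction by $u$ as an endomorphism algebra. The point is then to show that $\cN$ is a vector bundle on the smooth locus of $\cY$. We deduce this from the fact that a $u$-module of finite flat dimension is projective. Comparing $u$ with a regular algebra of which it is a complete intersection quotient is a known device; see \cite{NP}. The same argument shows that $\cN$ is torsion-free, which gives the center.

\subsection{Outline}

Section \ref{sec:prelim} fixes conventions and states the structure theory that we quote. Section \ref{sec:open} proves (1) and (2), and Section \ref{sec:red} proves (3) and (4).

\section{Reflection equation algebras and moduli algebras}\label{sec:prelim}

This section contains the definitions, two standard facts about $L$, and a lemma on its extremal matrix coefficients. A subscript $x\in G$ or $p\in G^{2g}$ always denotes the fiber at that point.

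\subsection{The small quantum group}

We follow \cite{CP}. Let $\Lambda\supset Q$ be the weight and root lattices of $G$, with the usual form (the standard one for $\GL_n$). Fractional powers of $q$ are taken among the $\ell$-th roots of unity. Assumption \ref{ass} implies that
\begin{equation}\label{lattice}
q^{(\lambda,\nu)}\text{ is a perfect pairing on }\Lambda/\ell\Lambda,\qquad Q\cap\ell\Lambda=\ell Q .
\end{equation}
This is clear for $\GL_n$. For a simple factor, $[\Lambda:Q]$ and the Gram determinant of the simple roots are both prime to $\ell$.

Let $\Repq(G)$ be the category of finite-dimensional $U$-modules with weights in $\Lambda$. The elements $K_\lambda$, acting in weight $\nu$ by $q^{(\lambda,\nu)}$, form a group $T_\ell\cong\Lambda/\ell\Lambda$. Each element of $T_\ell$ is $K_{2\lambda}$ for some antidominant $\lambda$. The small quantum group $u$ is generated by $T_\ell$ and the $E_i,F_i$, and has dimension $\ell^{\dim G}$. With $K_i=K_{\alpha_i}$,
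\[\Delta E_i=E_i\ot K_i+1\ot E_i,\qquad \Delta F_i=F_i\ot1+K_i^{-1}\ot F_i .\]
The modules on which $u$ acts trivially are the Frobenius pullbacks of $G$-modules.

The braiding comes from an element $R=r_i\ot r^i\in u\ot u$ (summation understood). It is the product of the Cartan factor $q^{(\cdot,\cdot)}$ and a sum of terms ($E$-monomial)$\,\ot\,$($F$-monomial). We have
\[(\Delta\ot1)R=R_{13}R_{23},\quad(1\ot\Delta)R=R_{13}R_{12},\quad R^{-1}=S(r_i)\ot r^i=r_i\ot S^{-1}(r^i).\]
The Drinfeld element $\gamma=S(r^i)r_i$ satisfies $\gamma h=S^2(h)\gamma$ and $\gamma^{-1}=r^iS^2(r_i)$. The central element $\omega=S(\gamma)\gamma$ is the square of the ribbon element.

The Steinberg module $\St$ has lowest weight $\sigma=-(\ell-1)\rho\in Q$. It is simple over $u$, and $(\dim\St)^2=\dim u/|T_\ell|$. Put
\[z_i=q^{2(\sigma,\alpha_i)}=q^{(\alpha_i,\alpha_i)}\neq1 .\]

\subsection{The reflection equation algebra}

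As a vector space, $L$ consists of the matrix coefficients of $\Repq(G)$. Those of $V$ form a matrix $M=M^V\in\End(V)\ot L$, natural in $V$. The product is defined by
\begin{equation}\label{fusion}
M^{V_1\ot V_2}=M_1R_{21}M_2R_{21}^{-1},
\end{equation}
where subscripts label tensor legs. The matrices $M$ are invertible and satisfy
\begin{equation}\label{RE}
R_{12}M_1R_{21}M_2=M_2R_{12}M_1R_{21}.
\end{equation}
The counit is $\epsilon(M)=1$. The formula $M\cdot h=h_{(1)}MS(h_{(2)})$ makes $L$ a right $U$-module algebra. (One passes to left actions, as in \cite{GJS}, by the antipode.) The Drinfeld map
\[\kappa\colon L\to u,\qquad M^V\mapsto R_{01}R_{10}\in\End(V)\ot u,\]
with legs numbered $0,1$, is an algebra homomorphism. It is equivariant for the action $k\cdot h=S(h_{(1)})kh_{(2)}$ on $u$.

The coefficients of Frobenius pullbacks form a central subalgebra $\cO(G)\subset L$. Setting $M^V=1$ for all one-dimensional $V$ gives the reflection equation algebra $L'$ of the derived group $G'$. We use two facts.
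\begin{itemize}
\item[(L1)] The $\cO(G)$-module $L$ is locally free of rank $\dim u$. Likewise $L'$ is finite and locally free over $\cO(G')$.
\item[(L2)] The localization of $L'$ to the big cell of $G'$ has finite global dimension.
\end{itemize}
For simply connected groups, (L1) is \cite[Theorem 7.2]{DL}, in the form \cite[Theorem 1.2]{BR}; for $\GL_n$ see \cite[Chapter 7]{PW}. For simply connected $G'$, the localization in (L2) is the even part of the De Concini--Kac algebra, generated by the $K_{2\lambda}$, $E_i$ and $K_iF_i$ \cite[Section 2]{BR}, \cite{LTV}. The De Concini--Kac algebra has finite global dimension \cite{BGl}. It is free over its even part, which is a bimodule summand, so the even part has finite global dimension too \cite[Theorem 7.2.8]{MR}. Both facts descend along a central isogeny $\tilde G\to G$ of degree prime to $\ell$. Indeed, $\tilde L$ is graded by the characters of the kernel, its degree zero part is $L$, and $\cO(\tilde G)$ is strongly graded, so that $\tilde L=L\ot_{\cO(G)}\cO(\tilde G)$. Fact (L2) is needed only in Proposition \ref{proj}.

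For antidominant $\lambda$, choose a module whose weights are all $\geq\lambda$ and whose $\lambda$-weight space is a line $\C v_\lambda$. Let $\xi_\lambda$ be the dual weight covector, and put $c_\lambda=\xi_\lambda Mv_\lambda\in L$. By triangular decomposition, $c_\lambda$ does not depend on the module. The shape of $R$ gives
\begin{equation}\label{low}
r_i\ot r^iv_\lambda=K_\lambda\ot v_\lambda,\qquad \xi_\lambda r_i\ot r^i=\xi_\lambda\ot K_\lambda .
\end{equation}
Let $\delta_\lambda\in\cO(G)$ be the corresponding classical coefficient. By the Bruhat decomposition, every $\delta_\lambda$ is invertible on $G^\circ$, and $G^\circ=\{\delta_\sigma\neq0\}$.

The next lemma is well known. Part (2) is the factorizability of $u$ \cite{Ly}, and the use of the elements $c_\lambda$ goes back to \cite{JL}.

\begin{lemma}\label{clam}
\begin{enumerate}
\item We have $c_\lambda^\ell=\delta_\lambda$.
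\item The map $\kappa$ induces an isomorphism $L_e\cong u$, and restriction of coefficients gives $L_e\cong u^*$.
\item The coefficient space $L(\St)\subset L$ of $\St$ is generated by $c_\sigma$ as a $u$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equations \eqref{fusion} and \eqref{low} give $c_\lambda c_{\lambda'}=c_{\lambda+\lambda'}$, and $c_{\ell\lambda}$ can be computed in a Frobenius pullback.

(2) By \eqref{low} we have $\kappa(c_\lambda)=K_{2\lambda}$, so the image contains $T_\ell$. It also contains
\[K_{2\sigma}\cdot E_i=(z_i-1)E_iK_{2\sigma},\qquad K_{2\sigma}\cdot F_i=(z_i^{-1}-1)K_iF_iK_{2\sigma}.\]
Thus $\kappa$ is onto. It factors as $L\to L_e\to u^*\to u$, and the last three spaces have the same dimension.

(3) We have $(\xi Mv_\sigma)\cdot F_i=(\xi F_i)Mv_\sigma$. As $\St$ is simple over $u$, the submodule generated by $c_\sigma$ therefore contains $\xi Mv_\sigma$ for all $\xi$. It then contains
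$(\xi S(h_{(1)})Mv_\sigma)\cdot h_{(2)}=\xi MS(h)v_\sigma$ for all $h\in u$, and these elements span $L(\St)$.
\end{proof}

\subsection{The moduli algebra}

We use the standard presentation of $A$ and $\mu_q$ \cite{Al,AGS,BBJ1}, in the conventions of \cite{Fa,BFR1}. The $U$-module algebra $A$ contains $2g$ copies of $L$, with matrices $X(1),Y(1),\dots,X(g),Y(g)$. Multiplication in this order is a linear isomorphism $L^{\ot2g}\to A$. For $X=X(i)$ and $Y=Y(i)$,
\begin{equation}\label{handle}
R_{12}X_1R_{21}Y_2=Y_2R_{12}X_1R_{12}^{-1}.
\end{equation}
For $M\in\{X(i),Y(i)\}$ and $M'\in\{X(j),Y(j)\}$ with $i<j$,
\begin{equation}\label{braid}
R_{12}M_1R_{12}^{-1}M'_2=M'_2R_{12}M_1R_{12}^{-1}.
\end{equation}
The quantum moment map is the equivariant algebra homomorphism given by
\[\mu_q(M)=C=C(1)\cdots C(g),\qquad C(i)=\omega\,X(i)Y(i)^{-1}X(i)^{-1}Y(i).\]

The matrix $R$ is trivial when either leg is a Frobenius pullback. Hence $Z=\cO(G)^{\ot2g}$ is central in $A$, the $u$-action is $Z$-linear, and $\mu_q$ restricts to $\mu^*$ on $\cO(G)$. By (L1), $A$ is finite and locally free over $Z$.

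On a one-dimensional module of weight $\nu$, relation \eqref{handle} reads $YX=q^{2(\nu,\nu)}XY$, while $\omega=q^{-2(\nu,\nu)}$. So $C=1$ on such a module, and $\mu_q$ factors through $L'$.

\section{The Azumaya locus of the moduli algebra}\label{sec:open}

We now rewrite the relations of $A$ as conjugation formulas, and use them to determine the ideals in its fibers.

\subsection{Conjugation by holonomy matrices}

The space $L$ has two commuting $\cO(G)$-linear left actions of $u$ by translation, in which $h$ sends $M$ to $S^{-1}(h)M$ and to $Mh$. Thus $A=L^{\ot2g}$ has $4g$ commuting $Z$-linear translation actions, which we number from left to right. Fix $V\in\Repq(G)$ and give it the label $0$. For a word $s\in\{+,-\}^{4g}$, define invertible elements of $\End(V)\ot\End_Z(A)$ by
\[P_k^+=R_{k0}^{-1},\qquad P_k^-=R_{0k},\qquad \Phi^s=P_1^{s_1}P_2^{s_2}\cdots P_{4g}^{s_{4g}},\]
where leg $k$ acts by the $k$-th translation. We also regard $\Phi^s$ as a linear map $A\to\End(V)\ot A$. On ordered monomials,
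\[\Phi^s(f_1f_2\cdots f_{2g})=\varphi^{s_1s_2}(f_1)\,\varphi^{s_3s_4}(f_2)\cdots\varphi^{s_{4g-1}s_{4g}}(f_{2g}).\]
The maps $L\to\End(V)\ot L$ that we shall need are
\[\varphi^{++}(M_1)=R_{10}M_1R_{10}^{-1},\qquad
\varphi^{+-}(M_1)=R_{10}M_1R_{01},\qquad
\varphi^{--}(M_1)=R_{01}^{-1}M_1R_{01}.\]
For the two constant words we write $\Phi^\pm$. These involve only the $u$-module algebra structure of $A$:
\begin{equation}\label{const}
\Phi^+(a)=r^i\ot a\cdot r_i,\qquad \Phi^-(a)=S(r_i)\ot a\cdot r^i .
\end{equation}
Indeed, the coproduct formulas for $R$ show that the right-hand sides are multiplicative in $a$, and that they equal $\varphi^{++}$ and $\varphi^{--}$ on each copy of $L$.

Write $s\xrightarrow{D}s'$ if $D\,\Phi^s(a)D^{-1}=\Phi^{s'}(a)$ for all $a\in A$.

\begin{lemma}\label{chain}
Let $X=X(i)$ and $Y=Y(i)$. Consider words which are $+$ on all earlier handles and $-$ on all later ones, and display only the four signs of the $i$-th handle. Then
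\[({+}{+}{+}{+})\xrightarrow{\;Y\;}({+}{-}{-}{-})\xrightarrow{X^{-1}}({+}{-}{+}{-})\xrightarrow{Y^{-1}}({+}{+}{+}{-})\xrightarrow{\;X\;}({-}{-}{-}{-}).\]
\end{lemma}

\begin{proof}
Each defining relation can be read in two ways, according to which leg is named $0$. Relation \eqref{braid} says that $X$ and $Y$ commute with the values of $\varphi^{++}$ on earlier handles, and with those of $\varphi^{--}$ on later ones. Let $f$ be an entry of some $X^W$, and $f'$ an entry of some $Y^W$. Then
\begin{align*}
X\varphi^{++}(f)X^{-1}&=\varphi^{--}(f), & Y\varphi^{++}(f')Y^{-1}&=\varphi^{--}(f'),\\
X\varphi^{+-}(f)X^{-1}&=\varphi^{+-}(f), & Y\varphi^{+-}(f')Y^{-1}&=\varphi^{+-}(f'),\\
Y\varphi^{++}(f)Y^{-1}&=\varphi^{+-}(f), & X\varphi^{+-}(f')X^{-1}&=\varphi^{--}(f').
\end{align*}
The first two rows are \eqref{RE} and the third is \eqref{handle}. Now conjugate the image of an ordered monomial factor by factor.
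\end{proof}

The last word for handle $i$ is the first word for handle $i-1$. The $g$ chains therefore join into a single chain from $\Phi^+$ to $\Phi^-$. Its composite is the usual moment map equation
\begin{equation}\label{mm}
C\,\Phi^+(a)=\Phi^-(a)\,C .
\end{equation}
The intermediate words give the following stronger information.

\subsection{Invariant ideals}

\begin{prop}\label{simple}
For every $p\in G^{2g}$, a nonzero $u$-invariant two-sided ideal $I\subset A_p$ is equal to $A_p$.
\end{prop}

\begin{proof}
Let $\mathcal D\subset\End(A_p)$ be the algebra of operators preserving $I$. The subalgebra $\End(V)\ot\mathcal D$ is finite-dimensional, hence closed under inverses. It contains $\Phi^+$, by \eqref{const}. As $I$ is a two-sided ideal, it contains $\Phi^s$ for every word in Lemma \ref{chain}.

\emph{Step 1: $I$ is stable under all translations.} List the five words of a handle as
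\[({+}{+}{+}{+}),\quad({+}{+}{+}{-}),\quad({+}{-}{+}{-}),\quad({+}{-}{-}{-}),\quad({-}{-}{-}{-}).\]
Neighbors differ in exactly one position, and each of the four positions occurs. So for each $k\leq4g$ there are two available words $s,s'$ differing only at $k$, with $s_k=-$. Then
\[\Phi^s(\Phi^{s'})^{-1}=\Pi\,R_{0k}R_{k0}\,\Pi^{-1},\qquad \Pi=P_1^{s_1}\cdots P_{k-1}^{s_{k-1}}.\]
Suppose inductively that the first $k-1$ translation actions preserve $I$. Then $\Pi$ lies in $\End(V)\ot\mathcal D$, and hence so does $R_{0k}R_{k0}$. As $V$ varies, the entries of this matrix span the $k$-th copy of $u$, by Lemma \ref{clam}(2). So the $k$-th action preserves $I$.

\emph{Step 2: translations and left multiplications generate $\End(L_x)$, for every $x\in G$.} Send $h\ot f\in u\ot L_x$ to the translation $M\mapsto hM$ followed by left multiplication by $f$. If $\tau\in u\ot L_x$ is sent to zero, then $\tau M^V=0$ in $\End(V)\ot L_x$ for all $V$. The matrices $M^V$ are invertible, and the modules $V$ are jointly faithful over $u$ by Lemma \ref{clam}(2). Hence $\tau=0$. Since $\dim L_x=\dim u$, the map $u\ot L_x\to\End(L_x)$ is bijective.

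\emph{Step 3: $1\in I$.} Write $A_p=L_{p_1}\ot\cdots\ot L_{p_{2g}}$, and suppose that $I$ meets the subspace $1^{\ot(j-1)}\ot L_{p_j}\ot\cdots\ot L_{p_{2g}}$ nontrivially. This holds for $j=1$. On this subspace, left multiplication by the $j$-th copy of $L$ affects only the $j$-th factor. By Steps 1 and 2, the intersection is stable under all of $\End(L_{p_j})$. A suitable operator with image $\C1$ gives a nonzero element of $I$ in the next subspace. After $2g$ steps we reach $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1) and (2)}

Put $d_\lambda=\mu_q(c_\lambda)$. By Lemma \ref{clam}(1), $d_\lambda^\ell=\delta_\lambda(\mu(p))$ in $A_p$. By \eqref{low} and \eqref{const}, the $(\xi_\lambda,v_\lambda)$ entry of \eqref{mm} is $d_\lambda(a\cdot K_\lambda)=(a\cdot K_\lambda^{-1})d_\lambda$. Equivalently,
\begin{equation}\label{normal}
a\,d_\lambda=d_\lambda\,(a\cdot K_{2\lambda}).
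\end{equation}
Write $d=d_\sigma$, which has weight zero. Applying $E_i$ and $F_i$ to \eqref{normal}, and using \eqref{normal} again, we obtain
\begin{align*}
(1-z_i)\,(a\cdot E_i)\,d&=(d\cdot E_i)(a\cdot K_{2\sigma}K_i)-a\,(d\cdot E_i),\\
(1-z_i^{-1})\,(a\cdot F_i)\,d&=(d\cdot F_i)(a\cdot K_{2\sigma})-(a\cdot K_i^{-1})(d\cdot F_i).
\end{align*}

Suppose that $\mu(p)\in G^\circ$. Then every $d_\lambda$ is invertible in $A_p$. By \eqref{normal}, each two-sided ideal is $T_\ell$-invariant, and by the last two formulas it is $u$-invariant. Proposition \ref{simple} shows that $A_p$ is simple, so it is a matrix algebra.

Suppose that $\mu(p)\notin G^\circ$. Then $d^\ell=0$, so $dA_p=A_pd$ is a nilpotent ideal. If $d$ were zero in $A_p$, then by Lemma \ref{clam}(3) all entries of the invertible matrix $C^{\St}$ would be zero. So this ideal is nonzero, and $A_p$ is not a matrix algebra.

Finally, a central element of $A$ is a scalar in every fiber over $\mu^{-1}(G^\circ)$. This open set contains the trivial local system, so it is dense. The image of the element in the locally free $Z$-module $A/Z$ therefore vanishes. Thus $Z$ is the center, and (1) and (2) follow. \qed

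\section{Hamiltonian reduction}\label{sec:red}

We express the reduction of $A$ by $u$ as the endomorphism algebra of $\cN$. For $g\geq2$ we then show that $\cN$ is torsion-free, locally free at smooth points of $\cY$, and nowhere zero.

\subsection{Reduction in stages}

Let $\cB=A\ot_Z\cO(\cY)$. Since $e\in G^\circ$, this is an Azumaya algebra over $\cY$. By Lemma \ref{clam}(2) there is a homomorphism $\iota\colon u\to\cB$ with $\iota\kappa=\mu_q$, and
\[\cN=\cB\ot_u\C .\]
Write $h\tr a=a\cdot S^{-1}(h)$.

\begin{lemma}\label{inner}
For $h\in u$ and $a\in\cB$ we have $\iota(h)\,a=(h_{(2)}\tr a)\,\iota(h_{(1)})$.
\end{lemma}

\begin{proof}
By \eqref{const}, $\Phi^+(a)=r^i\ot S(r_i)\tr a$ and $\Phi^-(a)=r_i\ot r^i\tr a$. Apply \eqref{mm} to $r_k\tr a$, multiply on the right by $r^k\ot1$, and sum. The result is
\[C\,(1\ot a)=(r_i\ot r^ir_k\tr a)\,C\,(r^k\ot1).\]
Since $(1\ot\Delta)(R_{01}R_{10})=R_{02}R_{01}R_{10}R_{20}$, this is the assertion for the entries $h$ of $R_{01}R_{10}$. These span $u$.
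\end{proof}

In particular $\iota(h)[a]=[h\tr a]$ in $\cN$. Thus $\cN^u$ is the space of vectors killed by $\iota(\ker\epsilon)$, and evaluation at $[1]$ is an algebra isomorphism
\begin{equation}\label{end}
\End_\cB(\cN)^{\mathrm{op}}\cong\cN^u=:\cE .
\end{equation}
The action of $U$ on $\cE$ factors through the quantum Frobenius. So $\cE$ is a $G$-equivariant module-finite $\cO(\cY)$-algebra, and
\[\cA=\cE^G .\]
This is the description of $\cA$ as a Frobenius quantum Hamiltonian reduction. As $G$ is reductive, $\cA$ is finite over $\cO(\cY)^G$.

The weights of $A$ lie in $Q$. By \eqref{lattice}, those of $\cE$ lie in $Q\cap\ell\Lambda=\ell Q$. Hence $Z(G)$ acts trivially on $\cE$.

\subsection{The classical representation variety}

Until Section \ref{sec:final} we assume $g\geq2$. We use the following classical results.
\begin{itemize}
\item[(Y1)] The good points form an open set of smooth points of $\cY$. It is the full preimage of the good locus, which is open, and it is a principal $G/Z(G)$-bundle over that locus. See \cite{Sik}; the last assertion follows from Luna's slice theorem.
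\item[(Y2)] The scheme $\cY$ is normal, of pure codimension $\dim G'$ in $G^{2g}$. See \cite[Theorem 11.1]{Sim} for $\GL_n$ and \cite{HSS} for semisimple groups. In particular, $\mu\colon G^{2g}\to G'$ is flat along $\cY$.
\item[(Y3)] The components of $\cY$ are distinguished by the class in $\pi_1(G')$ obtained by lifting a point to the simply connected covers of the simple factors and applying $\mu$ \cite{Li,Sim}.
\end{itemize}
Every element of a connected semisimple complex group is a commutator \cite{Re}, so one handle suffices to realize any class in (Y3). This has two consequences. First, each component contains a point whose last pair is $(e,e)$. Second, each component contains a point whose first pair generates a Zariski dense subgroup of $G$. Such a point is good, so the good points are dense.

\subsection{Projectivity over the small quantum group}

\begin{prop}\label{proj}
The right $u$-module $\cB$ is projective. The $\cO(\cY)$-module $\cN$ is torsion-free, and it is locally free on the smooth locus of $\cY$.
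\end{prop}

\begin{proof}
The map $\iota$ factors through $u'=L'_e$. This is the quotient of $u$ in which the central elements $K_{2\nu}$, for $\nu$ a character of $G$, are set equal to $1$. They have finite order, so $u'$ is a direct factor of the Frobenius algebra $u$. Over either algebra, flat, projective and injective modules coincide.

By (L1) and the flatness of $\mu$ along $\cY$,
\[\Tor_i^{L'}(A,u')=\Tor_i^{\cO(G')}(A,\C_e)=0\qquad(i>0).\]
A free resolution of $A$ over $L'$ therefore reduces to a free resolution of $\cB$ over $u'$. So for every left $u'$-module $W$,
\[\Tor_i^{u'}(\cB,W)=\Tor_i^{L'}(A,W).\]
As $e$ lies in the big cell, the right side vanishes once $i$ exceeds the global dimension in (L2). Thus $\cB$ has a finite flat resolution over $u'$. Its terms are injective, so it splits, and $\cB$ is projective.

A left integral gives an embedding $\C\hookrightarrow u$ of left modules. Tensoring with $\cB$ gives an $\cO(\cY)$-linear embedding $\cN\hookrightarrow\cB$. Hence $\cN$ is torsion-free.

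If $p\in\cY$ is smooth, then $\C_p$ has a finite projective resolution $F_\bullet$ over $\cO(\cY)$. The complex $F_\bullet\ot_{\cO(\cY)}\cB\to\cB_p$ is a finite resolution by injective right $u$-modules. It splits, so it stays exact under $-\ot_u\C$. Therefore $\Tor_1^{\cO(\cY)}(\C_p,\cN)=0$, and $\cN$ is free near $p$.
\end{proof}

\begin{rmk}
The argument is local on $G^{2g}$, and $\mu\colon G^{2g}\to G'$ is smooth at good points. The global facts (Y2) and (Y3) are needed only to find the center and to exclude rank zero.
\end{rmk}

\subsection{Nonvanishing}

\begin{prop}\label{nonzero}
The support of $\cN$ is all of $\cY$.
\end{prop}

\begin{proof}
Since $\cN$ is torsion-free and $\cY$ is normal, it suffices to find one nonzero fiber on each component. So we may take $p=(p',e,e)$. We need an $A_p$-module with a nonzero vector that is invariant under $u$, acting through $\iota$.

Write $A_p=A'L_XL_Y$. Here $A'$ is the fiber at $p'$ of the genus $g-1$ algebra, with its own map $\iota'\colon u\to A'$, and $L_X$ and $L_Y$ are the copies of $L_e$ belonging to $X=X(g)$ and $Y=Y(g)$. Let $\cP$ be the quotient of $A_p$ by the left ideal generated by the entries of all the matrices $Y-1$. Then $A'L_X$ maps isomorphically onto $\cP$.

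\emph{Step 1: $C(g)\equiv1$ modulo this left ideal.} Relation \eqref{handle} gives $Y_2R_{12}X_1^{-1}\equiv R_{21}^{-1}X_1^{-1}$. Writing leg $2$ first, this reads
\[Yr^i\ot r_iX^{-1}\equiv S(r_i)\ot r^iX^{-1}.\]
Contract the matrix legs by $a\ot b\mapsto a\gamma b$. Since $r^i\gamma r_i=1$ and $S(r_i)\gamma r^i=\omega$, we get $YX^{-1}\equiv\omega X^{-1}$. Hence $C(g)\equiv\omega XY^{-1}X^{-1}\equiv1$.

\emph{Step 2: $\cP\cong A'\ot L_X$ as $u$-modules,} where $u$ acts on $A'$ by left multiplication through $\iota'$ and on $L_X$ by $\tr$. By \eqref{braid}, $C(g)$ commutes with $\Phi^+(a')$ for $a'\in A'$. As $\Phi^+$ is invertible on $V\ot A'$, Step 1 shows that $C(g)$ acts as the identity on $V\ot A'\subset V\ot\cP$. So $\iota$ acts on the subspace $A'\subset\cP$ as $\iota'$ does. By Lemma \ref{inner}, the map
\[A'\ot L_X\to\cP,\qquad a'\ot f\mapsto[fa'],\]
is $u$-linear. The generating matrices of $A'$ commute with $\varphi^{--}(L_X)$, and $\varphi^{--}$ is invertible on $V\ot L_X$. Hence $A'L_X\subset L_XA'$. So the map is onto, and it is bijective by dimension.

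\emph{Step 3: the $u$-module $A'$ has a nonzero $T_\ell$-fixed vector.} By Theorem \ref{main}(2), $A'=\End(W)$ for some $W$. For $t\in T_\ell$, the operator $t\tr$ on $A'$ is conjugation by $\iota'(t)$, so its trace is $|\mathrm{tr}_W\,\iota'(t)|^2$. The trace of this finite order operator is the same on all fibers over the connected variety $G^{2g-2}$. At the trivial point, Lemma \ref{clam}(2) and the PBW basis of $u$ give
\[|\mathrm{tr}_W\,\iota'(t)|^2=\Big(|T_\ell|\prod_{\alpha}\big(1+\alpha(t)+\dots+\alpha(t)^{\ell-1}\big)\Big)^{2g-2},\]
where $\alpha$ runs over the roots. This is zero unless all $\alpha(t)=1$. In that case $t$ is trivial on the simple factors and scalar on each $\GL_n$. So $t=K_{2\nu}$ for a character $\nu$ of $G$, and $\iota'(t)=1$. The character of $W$ therefore has positive average over $T_\ell$. Since $A'$ is a sum of copies of $W$, the claim follows.

\emph{Step 4.} Since $\St$ is simple over $u$, the space $L(\St)$ embeds in $L_X\cong u^*$ and has dimension $\dim u/|T_\ell|$. It is generated by the $T_\ell$-fixed vector $c_\sigma$, so $L(\St)\cong\Ind_{T_\ell}^u\C$. By Step 2, the tensor identity and Step 3,
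\[\cP\supset A'\ot L(\St)\cong\Ind_{T_\ell}^uA'\supset\Ind_{T_\ell}^u\C\cong L(\St).\]
The last module contains a nonzero invariant, the quantum trace of $M^{\St}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(3) and (4)}\label{sec:final}

The description $\cA=\cE^G$ and the finiteness of $\cA$ were proved above in every genus. If $g=0$, then $\cA=\C$ and there is nothing more to show. If $g=1$, both entries of a point of $\cY$ lie in its stabilizer, so good points exist only when $G$ is a torus. In that case $\mu_q=\epsilon$ and $\cA=A$, so (4) follows from (2).

Let $g\geq2$. By Propositions \ref{proj} and \ref{nonzero}, $\cN$ is a vector bundle of positive rank on the smooth locus of $\cY$. There $\cB$ is an Azumaya subalgebra of the Azumaya algebra $\End_{\cO(\cY)}(\cN)$, and by \eqref{end} its centralizer is $\cE^{\mathrm{op}}$. The centralizer of an Azumaya subalgebra of an Azumaya algebra is Azumaya \cite[Theorem 3.3]{AG}. So $\cE$ is Azumaya at all good points. It is equivariant for $G/Z(G)$, so by (Y1) it is the pullback of $\cA=\cE^G$ along a principal bundle there. The Azumaya property descends, which proves (4).

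It remains to find the center. The ring $\cO(\cY)^G$ is a product of normal domains, and $\cA\subset\cN$ is torsion-free over it. By (4) and the density of the good locus, $\cO(\cY)^G$ embeds in $\cA$, and every central element of $\cA$ lies in its total ring of fractions. Such an element is integral over $\cO(\cY)^G$, because $\cA$ is a finite module. By normality it lies in $\cO(\cY)^G$. This proves (3). \qed

\end{document}
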